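# Fifth-order KdV is well-posed in $H^{-1}(\mathbb R)$: a short proof by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bringmann, Killip and Vişan that the fifth-order KdV equation is globally well-posed in $H^{-1}(\mathbb R)$. We solve a Riccati equation by contraction in $L^2$, and then apply the Phragmén–Lindelöf principle twice to transfer matrices of the Lax pair. No commuting flows, local smoothing estimates or multilinear estimates are needed. The same proof applies to the whole KdV hierarchy.

## 1. Introduction

We consider real-valued solutions on the line of

$$q_t=q^{(5)}-20q'q''-10qq'''+30q^2q'. \tag{1}$$

It is classical that each datum $q_0$ in the real Schwartz space $\mathcal S$ gives a unique solution $q(t)=\Phi_tq_0$ in $C^\infty(\mathbb R;\mathcal S)$; see the introduction of [KKL] for references. The theorem below presupposes this fact. It is the only fact about (1) that we import, and we use no quantitative form of it.

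**Theorem** ([BKV, Theorem 1.1]). *The solution map of (1) extends uniquely from $\mathcal S$ to a jointly continuous map $\Phi:\mathbb R\times H^{-1}(\mathbb R)\to H^{-1}(\mathbb R)$.*

### Previous results

Global well-posedness in $H^2(\mathbb R)$ is due to Guo, Kwak and Kwon [GKK] and to Kenig and Pilod [KP]. Killip and Vişan [KV] introduced the method of commuting flows, with which they treated KdV in $H^{-1}$ and (1) in $L^2$. On the torus, $L^2$ is optimal for (1), by Kappeler and Molnar [KM].

I know of two proofs of the Theorem.

* Bringmann, Killip and Vişan [BKV] use commuting flows and the $H^{-1}$ theorem for KdV. They also need paraproduct estimates in trace ideals, local smoothing both for (1) and for a family of difference flows, equicontinuity, and tightness.
* Klaus, Koch and Liu [KKL] treat the whole hierarchy. They pass to the Gardner hierarchy by a Miura map. There they use commuting flows, together with Kato smoothing estimates for weak solutions and for the approximating flows.

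### What is new

The contribution of this paper is the proof. It uses no approximating flow and no dispersive estimate, and it needs no equicontinuity or tightness argument. Write $q=w'+2w+w^2$, so that $\|w\|_{L^2}$ is conserved. For a Schwartz solution, let $T(\kappa)$ be the matrix that transports solutions of the Lax pair from $(0,0)$ to $(t,x)$. It is entire in the spectral parameter $\kappa$. There are three steps.

1. Away from the spectrum, $T$ is controlled by $\|w\|_{L^2}$ and one further real number, the time-integrated flux of $w$. The maximum principle bounds this number (Proposition 4). This replaces local smoothing.
2. Suppose two sequences of data $w$ have the same weak limit. Then the first row of $T\tilde T^{-1}-I$ converges, along subsequences, to an entire function that decays at infinity and so vanishes. This gives weak continuity of the flow in the variable $w$ (Proposition 5), and replaces commuting flows.
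3. Time reversal shows that no norm is lost in the weak limit. Hence strongly convergent data give strongly convergent solutions.

The papers [BKV] and [KKL] contain further theorems, on local smoothing and on weak solutions. We neither use nor reprove these.

### Sources of the ideas

The Lax pair goes back to [L], and the substitution $q=w'+2w+w^2$ to Miura, Gardner and Kruskal [MGK]. Miura maps were used at $H^{-1}$ regularity in [KPST], [BK] and [KKL], and with the weak $L^2$ topology by Molinet [M].

Step 2 is a space-time version of a classical uniqueness argument in inverse spectral theory. My model was Bennewitz's proof of the local Borg–Marchenko theorem [B]. Weyl functions on a contour around the spectrum also underlie Kotani's construction of KdV flows for sufficiently smooth, non-decaying data [K], [Z], [KKZ]. Step 3 is a standard device; see for instance [C, Chapter 3].

### Notation

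The functions $q$ and $w$ are always real. We write $\|\cdot\|_p$ for the $L^p(\mathbb R)$ norm and $\rightharpoonup$ for weak convergence in $L^2$. We normalize
$$\|f\|_{H^{-1}}^2=\|(\partial+2)^{-1}f\|_2^2=\int\frac{|\hat f(\xi)|^2}{\xi^2+4}\,d\xi .$$
For vectors and matrices, $|\cdot|$ is the Euclidean norm or the operator norm.

## 2. The maximum principle

For $R\ge1$ let
$$\Sigma_R=\{\kappa\in\mathbb C:\ |\kappa|\ge R,\ |\operatorname{Re}\kappa|\ge|\kappa|/10\},\qquad \Omega_R=\mathbb C\setminus\Sigma_R,\qquad \Sigma=\Sigma_1 .$$
Thus $\Omega_R$ is the union of a disc and two thin sectors around the imaginary axis, and $\partial\Omega_R\subset\Sigma_R$. Since $\arcsin\frac1{10}<\frac{\pi}{24}$,

$$\operatorname{Re}\kappa^6\le-\tfrac12|\kappa|^6\quad\text{and}\quad\operatorname{Re}\kappa^8\ge\tfrac12|\kappa|^8\qquad\text{if }|\operatorname{Re}\kappa|\le|\kappa|/10. \tag{2}$$

**Lemma 1** (Phragmén–Lindelöf). *Let $F$ be an entire vector- or matrix-valued function with $|F(\kappa)|\le Ae^{A|\kappa|^6}$ for some $A$. Then $\sup_{\Omega_R}|F|\le\sup_{\partial\Omega_R}|F|$.*

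*Proof.* Let $\varepsilon>0$. By (2), $e^{-\varepsilon\kappa^8}F(\kappa)$ tends to zero at infinity in $\overline{\Omega_R}$, and $|e^{-\varepsilon\kappa^8}|\le e^{\varepsilon R^8}$ on this set. Apply the maximum principle and let $\varepsilon\to0$. ∎

It is essential that $A$ does not appear in the conclusion.

## 3. The Riccati equation

For $\kappa\in\Sigma$ let $K_\kappa=(\partial+2\kappa)^{-1}$. We have $|i\xi+2\kappa|\ge|\kappa|/5$, and hence $|\xi|\le11|i\xi+2\kappa|$. The convolution kernel of $K_\kappa$ is supported on a half-line, where it has modulus $e^{-2|\operatorname{Re}\kappa||x|}$. Plancherel's theorem and Young's inequality therefore give

$$\begin{aligned}
\|K_\kappa f\|_2&\le15\|f\|_{H^{-1}}, &\qquad \|K_\kappa f\|_2&\le2\|f\|_1,\\
\|K_\kappa f\|_\infty&\le2|\kappa|^{-1/2}\|f\|_2, &\qquad \|K_\kappa f\|_\infty&\le\|f\|_1 .
\end{aligned}\tag{3}$$

Also, $K_\kappa$ is bounded from $W^{k,1}$ to $W^{k+1,1}$ for every $k\ge0$.

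Let $U=\{q:\|q\|_{H^{-1}}<1/200\}$. For $q\in U$ and $\kappa\in\Sigma$, consider

$$u'+2\kappa u+u^2=q,\qquad\text{that is,}\qquad u=K_\kappa(q-u^2). \tag{4}$$

By (3), the map $u\mapsto K_\kappa(q-u^2)$ sends the ball $\|u\|_2\le\frac18$ of complex $L^2$ into itself, with Lipschitz constant $\frac12$. So (4) has a unique solution $u_\kappa(q)$ in this ball, and
$$\|u_\kappa(q)\|_2\le20\|q\|_{H^{-1}} .$$
The map $u_\kappa:U\to L^2$ is smooth by the implicit function theorem. By uniqueness, $u_1(q)$ is real.

Define
$$Q(w)=w'+2w+w^2,\qquad B=\{w\in L^2(\mathbb R;\mathbb R):\|w\|_2\le1/300\}.$$
The map $Q:B\to H^{-1}$ is continuous, and for $w\in B$,

$$\|Q(w)\|_{H^{-1}}=\|w+K_1(w^2)\|_2\le 1/250. \tag{5}$$

Hence $Q(w)\in U$ and $u_1(Q(w))=w$. For $w\in B$ we put
$$v_\kappa[w]=u_\kappa(Q(w))-w .$$

**Lemma 2.** *Let $\kappa\in\Sigma$.*

(a) *For $w\in B$ we have $v_\kappa[w]\in H^1$ and $\|v_\kappa[w]\|_\infty\le\frac12|\kappa|^{1/2}$.*

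(b) *If $w_n\rightharpoonup w$ in $B$, then $v_\kappa[w_n]\to v_\kappa[w]$ locally uniformly.*

*Proof.* With $q=Q(w)$ and $u=w+v$, equation (4) becomes

$$v'+2\kappa v=2(1-\kappa)w+w^2-u^2=2(1-\kappa)w-2wv-v^2. \tag{6}$$

The first form and (3) give
$$\|v\|_\infty\le8|\kappa|^{1/2}\|w\|_2+\|w\|_2^2+\|u\|_2^2\le\tfrac12|\kappa|^{1/2}.$$
The second form then bounds $v$ in $H^1$, uniformly for $w\in B$. This proves (a).

For (b), every subsequence of $v_\kappa[w_n]$ has a further subsequence that converges, weakly in $H^1$ and locally uniformly, to some $v$. The second form of (6) contains no term quadratic in $w$, so it passes to the limit in distributions. Thus $w+v$ solves (4) with $q=Q(w)$. Also $\|w+v\|_2\le\frac18$ by weak lower semicontinuity. Uniqueness gives $v=v_\kappa[w]$. ∎

## 4. Schwartz solutions and their transfer matrices

Set
$$a=16\kappa^4-8\kappa^2q+b,\qquad b=6q^2-2q''.$$
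For every $\kappa$, equation (1) can be written as

$$q_t=-\tfrac12a'''+2(q+\kappa^2)a'+q'a. \tag{7}$$

Indeed, on the right the coefficient of $\kappa^4$ is $-16q'+16q'=0$, and that of $\kappa^2$ is $4q'''+2b'-24qq'=0$. The remaining term $-\frac12b'''+2qb'+q'b$ is the right side of (1).

Let $D=\{w\in B:Q(w)\in\mathcal S\}$. This set contains $B\cap\mathcal S$, so it is dense in $B$.

**Lemma 3.** *Let $w_0\in D$ and $q(t)=\Phi_tQ(w_0)$. Then for all $t\in\mathbb R$ we have $q(t)=Q(w(t))$, where $w(t)\in D$ and $\|w(t)\|_2=\|w_0\|_2$. For $\kappa\in\Sigma$, the function $u_\kappa=u_\kappa(q(t))$ lies in $C^\infty(\mathbb R;W^{k,1})$ for every $k$, and*

$$\partial_tu_\kappa=\big(a(\kappa+u_\kappa)-\tfrac12a'\big)'. \tag{8}$$

*Proof.* Let $J$ be the largest open interval containing $0$ on which $q(t)\in U$. On $J$, the function $u=u_\kappa(q(t))$ is smooth in $t$ with values in $L^2$, so $u^2$ is smooth with values in $L^1$. Since $W^{k,1}$ is an algebra for $k\ge1$, iterating $u=K_\kappa(q-u^2)$ shows that $u$ is smooth with values in every $W^{k,1}$. In particular, $u$ and all its derivatives tend to zero as $x\to\pm\infty$.

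Put $\mu=\kappa+u$, so that $\mu'+\mu^2=q+\kappa^2$. Differentiating in $t$ gives $(\partial+2\mu)u_t=q_t$. On the other hand, the product rule and (7) give
$$(\partial+2\mu)\big(a\mu-\tfrac12a'\big)'=-\tfrac12a'''+2(\mu'+\mu^2)a'+(\mu'+\mu^2)'a=q_t .$$
At each time, the difference of the two sides of (8) is therefore a multiple of $\exp(-2\kappa x-2\int_0^xu)$. The difference is bounded. The exponential is not, because $\operatorname{Re}\kappa\ne0$ and $u\in L^1$. This proves (8) on $J$.

The function $a\mu-\frac12a'$ tends to $16\kappa^5$ at both ends of the line, so $\int u_\kappa\,dx$ is conserved. So is $\int q\,dx$, since (1) reads $q_t=(q^{(4)}-10qq''-5(q')^2+10q^3)'$. Hence, for $w(t)=u_1(q(t))$, the quantity
$$\int w^2\,dx=\int q\,dx-2\int w\,dx$$
is constant on $J$. Thus $w(t)\in D$, and (5) gives $\|q(t)\|_{H^{-1}}\le1/250$ on $J$. By continuity, $J=\mathbb R$. ∎

We write $G_tw_0=w(t)$. The maps $G_t:D\to D$ form a group and preserve the $L^2$ norm.

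Fix $w_0\in D$. For $\kappa\in\Sigma$ define
$$h_\kappa(t,x)=\int_{-\infty}^xu_\kappa(t,y)\,dy-\int_{-\infty}^0u_\kappa(0,y)\,dy,$$
$$\psi_\kappa(t,x)=e^{\kappa x+16\kappa^5t+h_\kappa(t,x)},\qquad m_\kappa(t,x)=\kappa+v_\kappa[w(t)](x).$$
Note that $h_1$ is real and $\psi_\kappa(0,0)=1$.

Equation (6) says that $2\kappa u_\kappa-2w=w^2-u_\kappa^2-v_\kappa'$. Integrate this over the two half-lines in the definition of $h_\kappa$. The $L^2$ bounds and Lemma 2(a) give $|2\kappa h_\kappa-2h_1|\le\frac1{16}+|\kappa|^{1/2}$, and so

$$\Big|h_\kappa-\frac{h_1}{\kappa}\Big|\le|\kappa|^{-1/2}\qquad(\kappa\in\Sigma). \tag{9}$$

We have $\psi_\kappa'=(\kappa+u_\kappa)\psi_\kappa=(m_\kappa+w)\psi_\kappa$. By (4) and (8), $\psi_\kappa$ solves the Lax pair
$$\psi''=(q+\kappa^2)\psi,\qquad\psi_t=a\psi'-\tfrac12a'\psi .$$
In terms of $Y=(\psi,\psi')^{\mathsf T}$, this reads
$$Y'=\begin{pmatrix}0&1\\ q+\kappa^2&0\end{pmatrix}Y,\qquad
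Y_t=\begin{pmatrix}-\frac12a'&a\\ (q+\kappa^2)a-\frac12a''&\frac12a'\end{pmatrix}Y .$$

These two linear ODEs make sense for every $\kappa\in\mathbb C$. Fix $(t,x)$, and let $P(\kappa)$ be their propagator along the path $(0,0)\to(t,0)\to(t,x)$. The *transfer matrix* is
$$T(\kappa)=\begin{pmatrix}1&0\\-w(t,x)&1\end{pmatrix}P(\kappa)\begin{pmatrix}1&0\\ w(0,0)&1\end{pmatrix}.$$
The coefficient matrices of the ODEs are trace-free polynomials in $\kappa^2$ of degree at most three. Hence $T$ is entire and even, $\det T=1$, and by Gronwall's inequality

$$|T(\kappa)|\le Ae^{A|\kappa|^6}. \tag{10}$$

Here $A$ depends on $(t,x)$ and on the Schwartz solution, and we will not need to know how.

For $\kappa\in\Sigma$, both $\psi_\kappa$ and $\psi_{-\kappa}$ solve the same ODEs. So $T(\kappa)$ maps $(1,m_{\pm\kappa}(0,0))^{\mathsf T}$ to $\psi_{\pm\kappa}(t,x)\,(1,m_{\pm\kappa}(t,x))^{\mathsf T}$. In matrix form,

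$$TM^0=ME,\qquad M=\begin{pmatrix}1&1\\ m_\kappa&m_{-\kappa}\end{pmatrix},\qquad E=\begin{pmatrix}\psi_\kappa&0\\0&\psi_{-\kappa}\end{pmatrix}. \tag{11}$$

Here $M$ and $E$ are evaluated at $(t,x)$, and $M^0$ is the value of $M$ at $(0,0)$. Lemma 2(a) gives $|m_{\pm\kappa}|\le2|\kappa|$ and $|m_\kappa-m_{-\kappa}|\ge|\kappa|$. Hence, with an absolute constant $C$,

$$|M|\le C|\kappa|,\qquad|M^{-1}|\le C\qquad(\kappa\in\Sigma), \tag{12}$$

and the same bounds hold for $M^0$.

## 5. A uniform bound

By (9) and (12), the only quantity in (11) not yet under control is the number $h_1$. It enters through $e^{\pm h_1/\kappa}$. If it were large, $T$ would be much larger at $\kappa=1$ than on $\partial\Omega_2$, after weighting. The maximum principle rules this out.

**Proposition 4.** *For every $L$ there is a constant $C_L$ such that, for all $w_0\in D$ and $|t|,|x|\le L$,*
$$|T(\kappa)|\le C_Le^{|\kappa|^6}\quad(\kappa\in\mathbb C),\qquad|h_\kappa(t,x)|\le C_L|\kappa|^{-1/2}\quad(\kappa\in\Sigma).$$

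*Proof.* The constant $C_L$ may change from line to line, but depends only on $L$. For $\kappa\in\Sigma_2$, formulas (9), (11) and (12) give
$$|T(\kappa)|\le C|\kappa|\exp\big(17L|\kappa|^5+\tfrac12|h_1|+1\big)\le C_L\,e^{|h_1|/2}\,e^{|\kappa|^6/2}.$$
The boundary $\partial\Omega_2$ consists of two arcs of the circle $|\kappa|=2$ and four rays on which (2) holds. Therefore $|e^{\kappa^6}T(\kappa)|\le C_Le^{|h_1|/2}$ on $\partial\Omega_2$. By (10) and Lemma 1, the same bound holds in $\Omega_2$. Combining the two regions,

$$|T(\kappa)|\le C_L\,e^{|h_1|/2}\,e^{|\kappa|^6}\qquad\text{for all }\kappa\in\mathbb C. \tag{13}$$

Now take $\kappa=1$. By (9), the first row of (11), and (13), we have for both signs
$$e^{\pm h_1-17L-1}\le|\psi_{\pm1}(t,x)|\le|T(1)|\,|M^0|\le C_Le^{|h_1|/2}.$$
Thus $e^{|h_1|}\le C_Le^{|h_1|/2}$, which gives $|h_1|\le C_L$. Inserting this in (13) and (9) proves both claims. ∎

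## 6. Weak stability

**Proposition 5.** *Let $w_n,\tilde w_n\in D$ have the same weak limit, and let $t_n,\tilde t_n\to t\in\mathbb R$. Then $G_{t_n}w_n-G_{\tilde t_n}\tilde w_n\rightharpoonup0$.*

*Proof.* Fix $x\in\mathbb R$. A subscript $n$ denotes the objects of Section 4 for the datum $w_n$ and the point $(t_n,x)$. A tilde denotes those for $\tilde w_n$ and $(\tilde t_n,x)$. Constants $C$ are independent of $n$ and $\kappa$.

Let $F_n(\kappa)$ be the first row of $T_n(\kappa)\tilde T_n(\kappa)^{-1}-I$. A $2\times2$ matrix of determinant one has the same norm as its inverse. So $F_n$ is entire and, by Proposition 4,

$$|F_n(\kappa)|\le Ce^{2|\kappa|^6}. \tag{14}$$

Fix $\kappa\in\Sigma$. By (11),
$$T_n\tilde T_n^{-1}\tilde M_n=M_nE_n\,\big[(M_n^0)^{-1}\tilde M_n^0\big]\,\tilde E_n^{-1}.$$
The bracket tends to $I$, by Lemma 2(b) and (12). The other factors on the right are bounded in $n$, by (12) and Proposition 4. Both $M_n$ and $\tilde M_n$ have first row $(1,1)$. Taking first rows, we obtain

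$$F_n(\kappa)\tilde M_n=\big(r_n(\kappa)-1,\ r_n(-\kappa)-1\big)+o(1)\qquad(n\to\infty), \tag{15}$$

where
$$r_n(\kappa)=\frac{\psi_{\kappa,n}}{\tilde\psi_{\kappa,n}}=\exp\big(16\kappa^5(t_n-\tilde t_n)+h_{\kappa,n}-\tilde h_{\kappa,n}\big).$$
Since $t_n-\tilde t_n\to0$, Proposition 4 gives $\limsup_n|r_n(\pm\kappa)-1|\le C|\kappa|^{-1/2}$. Together with (12), this yields

$$\limsup_{n\to\infty}|F_n(\kappa)|\le C|\kappa|^{-1/2}\qquad(\kappa\in\Sigma). \tag{16}$$

By (14) and Montel's theorem, every subsequence of $(F_n)$ has a further subsequence converging locally uniformly to an entire function $F$. This limit obeys the bounds (14) and (16). Lemma 1 then gives $\sup_{\Omega_R}|F|\le CR^{-1/2}$ for every $R\ge1$. Since $\Omega_R$ contains the disc of radius $R$, we get $F=0$. Hence $F_n\to0$ pointwise.

Now (15) at $\kappa=1$ shows that $r_n(1)\to1$. The exponent in $r_n(1)$ is real, so
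$$h_{1,n}(t_n,x)-\tilde h_{1,n}(\tilde t_n,x)\to0 .$$
This holds for every $x$. Subtracting the statements for two points $x_1<x_2$ gives
$$\int_{x_1}^{x_2}\big(G_{t_n}w_n-G_{\tilde t_n}\tilde w_n\big)\,dy\to0 .$$
The integrands are bounded in $L^2$, and step functions are dense in $L^2$. The proposition follows. ∎

## 7. Proof of the Theorem

**Weak extension.** Let $w\in B$ and $t\in\mathbb R$. Choose $w_n\in D$ with $w_n\rightharpoonup w$, and $t_n\to t$. The sequence $G_{t_n}w_n$ lies in $B$, which is weakly sequentially compact. By Proposition 5, any two of its weakly convergent subsequences have the same limit, and this limit does not depend on the choice of $w_n$ and $t_n$. Call it $G_tw$. This extends $G_t$ from $D$ to $B$, and

$$w_n\in D,\quad w_n\rightharpoonup w,\quad t_n\to t\qquad\Longrightarrow\qquad G_{t_n}w_n\rightharpoonup G_tw. \tag{17}$$

**No loss of norm.** Choose $w_n\to w$ strongly in (17). Weak lower semicontinuity and Lemma 3 give $\|G_tw\|_2\le\|w\|_2$, for all $w\in B$ and $t\in\mathbb R$. Next apply (17) to the data $G_{t_n}w_n\in D$ and the times $-t_n$. This gives $w_n\rightharpoonup G_{-t}G_tw$, so $G_{-t}G_tw=w$. Hence
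$$\|w\|_2=\|G_{-t}G_tw\|_2\le\|G_tw\|_2\le\|w\|_2 .$$

**Strong continuity.** If $w_n\to w$ strongly in (17), then
$$\|G_{t_n}w_n\|_2=\|w_n\|_2\to\|w\|_2=\|G_tw\|_2 .$$
Weak convergence and convergence of norms imply $G_{t_n}w_n\to G_tw$ in $L^2$.

Now let $(t_n,w_n)\to(t,w)$ be any convergent sequence in $\mathbb R\times B$. By what was just shown, we can choose $\tilde w_n\in D$ with
$$\|\tilde w_n-w_n\|_2+\|G_{t_n}\tilde w_n-G_{t_n}w_n\|_2<1/n .$$
Then $G_{t_n}\tilde w_n\to G_tw$, and so $G_{t_n}w_n\to G_tw$. Thus $G:\mathbb R\times B\to B$ is jointly continuous in the norm topology.

**Return to $q$.** If $\|q\|_{H^{-1}}<10^{-4}$, then $u_1(q)\in B$. On this ball the formula
$$\Phi(t,q)=Q\big(G_t\,u_1(q)\big)$$
defines a jointly continuous map into $H^{-1}$, for all $t\in\mathbb R$. By Lemma 3 it equals $\Phi_tq$ when $q\in\mathcal S$.

**Large data.** For $0<\lambda\le1$ let $\sigma_\lambda q=\lambda^2q(\lambda\,\cdot)$. This is an automorphism of $\mathcal S$ and of $H^{-1}$, and
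$$\|\sigma_\lambda q\|_{H^{-1}}^2=\lambda^3\int\frac{|\hat q(\xi)|^2}{\lambda^2\xi^2+4}\,d\xi\le\lambda\|q\|_{H^{-1}}^2 .$$
The scaling symmetry of (1) says that $\Phi_t=\sigma_\lambda^{-1}\Phi_{t/\lambda^5}\,\sigma_\lambda$ on $\mathcal S$. So the solution map has a jointly continuous extension to $\mathbb R\times\{\|q\|_{H^{-1}}<10^{-4}\lambda^{-1/2}\}$ for every such $\lambda$. Since $\mathcal S$ is dense in $H^{-1}$, these extensions are unique and agree with one another. Letting $\lambda\to0$ completes the proof. ∎

## 8. The rest of the hierarchy

The Lenard recursion $b_0=1$, $b_{j+1}'=b_j'''-4qb_j'-2q'b_j$ defines differential polynomials $b_j$ in $q$, without constant term for $j\ge1$. Up to the direction of time, the $N$th KdV equation is $q_t=-\frac12b_{N+1}'$, and (1) is the case $N=2$. By telescoping, this equation has the form (7) with
$$a=\sum_{j=0}^N(4\kappa^2)^{N-j}b_j .$$

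Starting again from the classical Schwartz flow, the proof applies with the following changes, where $d=2N+2$.

* Replace $16\kappa^5$ by $4^N\kappa^{2N+1}$, and $\lambda^5$ by $\lambda^{2N+1}$.
* Replace $|\kappa|^6$ by $|\kappa|^d$, and the weights $e^{\kappa^6}$ and $e^{-\varepsilon\kappa^8}$ by $e^{-(i\kappa)^d}$ and $e^{-\varepsilon(i\kappa)^{d+2}}$.
* Replace $1/10$ in the definition of $\Sigma_R$ by $\sin\frac{\pi}{3(d+2)}$. The constants in (3), and hence the radii of the small balls, then depend on $N$.

So every flow of the hierarchy extends to a jointly continuous map $\mathbb R\times H^{-1}(\mathbb R)\to H^{-1}(\mathbb R)$. This recovers the result of [KV] on the line for $N=1$, and the continuous-extension statement of [KKL] for general $N$.

## References

[B] C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001), 131–132.

[BK] T. Buckmaster and H. Koch, *The Korteweg–de Vries equation at $H^{-1}$ regularity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 1071–1098.

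[BKV] B. Bringmann, R. Killip and M. Vişan, *Global well-posedness for the fifth-order KdV equation in $H^{-1}(\mathbb R)$*, Ann. PDE 7 (2021); arXiv:1912.01536.

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

[GKK] Z. Guo, C. Kwak and S. Kwon, *Rough solutions of the fifth-order KdV equations*, J. Funct. Anal. 265 (2013), 2791–2829.

[K] S. Kotani, *Construction of KdV flow I. Tau function via Weyl function*, arXiv:1803.03056; and *Construction of KdV flow: a unified approach*, Peking Math. J. 6 (2023).

[KKL] F. Klaus, H. Koch and B. Liu, *Well-posedness for the KdV hierarchy*, arXiv:2309.12773.

[KKZ] X. Kong, S. Kotani and S. Zhang, *Global flows for the KdV hierarchy with initial conditions having no restriction on Schrödinger spectra*, arXiv:2611.29422.

[KM] T. Kappeler and J.-C. Molnar, *On the wellposedness of the KdV/KdV2 equations and their frequency maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 101–160.

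[KP] C. E. Kenig and D. Pilod, *Well-posedness for the fifth-order KdV equation in the energy space*, Trans. Amer. Math. Soc. 367 (2015), 2551–2612.

[KPST] T. Kappeler, P. Perry, M. Shubin and P. Topalov, *The Miura map on the line*, Int. Math. Res. Not. 2005, 3091–3133.

[KV] R. Killip and M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019), 249–305.

[L] P. D. Lax, *Integrals of nonlinear equations of evolution and solitary waves*, Comm. Pure Appl. Math. 21 (1968), 467–490.

[M] L. Molinet, *A note on ill posedness for the KdV equation*, Differential Integral Equations 24 (2011), 759–765.

[MGK] R. M. Miura, C. S. Gardner and M. D. Kruskal, *Korteweg–de Vries equation and generalizations. II*, J. Math. Phys. 9 (1968), 1204–1209.

[Z] S. Zhang, *Asymptotics of Titchmarsh–Weyl functions near the real axis and an application to the KdV hierarchy*, arXiv:2608.06034.
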